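# Painlevé's theorem for quasiregular curves by growing balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Ikonen's Painlevé theorem for quasiregular curves, with an explicit bound that does not depend on the target dimension. Closed subsets of $\mathbb R^n$ of Hausdorff dimension less than $n/(n+2K)$ are removable for bounded $K$-quasiregular curves into $\mathbb R^m$. The proof stays at the natural Sobolev exponent $n$. It applies Stokes' theorem on a finite family of growing balls and integrates one differential inequality.

## 1. Introduction

Let $2\le n\le m$ and $K\ge1$. Let $\omega\in\Lambda^n\mathbb R^m$ be a calibration, that is, a constant $n$-form of comass one. In particular,
$$|\omega(v_1,\dots,v_n)|\le |v_1|\cdots|v_n|. \tag{1}$$
For an $m\times n$ matrix $A$, write $|A|$ for the operator norm and put $J(A)=\omega(Ae_1,\dots,Ae_n)$, so that $J(Df)=\star f^*\omega$. Following Pankka [P], a *$K$-quasiregular $\omega$-curve* on an open set $\Omega\subset\mathbb R^n$ is a continuous map $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^m)$ with
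$$|Df|^n\le K\,J(Df)\quad\text{a.e.}$$
When $m=n$ and $J=\det$, these are the $K$-quasiregular mappings.

Call a closed set $E\subset\mathbb R^n$ *$(K,\omega)$-removable* if, for every open $U\subset\mathbb R^n$, every bounded $K$-quasiregular $\omega$-curve on $U\setminus E$ extends to a $K$-quasiregular $\omega$-curve on $U$.

### Known results

For mappings, removability of sets of small Hausdorff dimension is due to Iwaniec and Martin [IM1] in even dimensions and to Iwaniec [Iw] in all dimensions. In the form given in [IM2, Theorem 17.3.1], there is a constant $\lambda(n)\ge1$ such that $\dim_H E<n/(1+K\lambda(n))$ suffices.

Iwaniec and Martin conjectured the threshold $n/(K+1)$. Astala [As] proved that this is the critical dimension in the plane. The recent determination of the norm of the Beurling–Ahlfors transform [A+] gives another approach to the sharp planar theory, and that paper announces extensions to mappings in even dimensions.

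For curves, the best result I know is the main theorem of Ikonen's paper [Ik1].

**Theorem A** ([Ik1, Theorem 1.3]). *Let $\lambda(n)\ge 1$ be the constant in the Iwaniec–Martin theorem. A closed set $E\subset\mathbb R^n$ is $(K,\omega)$-removable if*
$$\dim_H E<\frac{n}{1+K\lambda(n)\binom mn}.$$

Its proof has four stages.

1. The Iwaniec–Martin inequality for Jacobians below the natural exponent, which rests on $L^p$ Hodge theory, is extended to calibrations.
2. A Caccioppoli inequality is derived for exponents $s\ne n$.
3. A capacity argument extends $f$ to a map in $W^{1,s}_{\rm loc}$ for some $s<n$.
4. Gehring's lemma and a continuity argument in $s$ raise the exponent past $n$.

For mappings, the simplest route I know that works in all dimensions is that of Faraco and Zhong [FZ]. It replaces Hodge theory by maximal functions and Lipschitz truncation. It still passes through $W^{1,s}$ with $s<n$ and a self-improvement theorem.

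### What is new

**Theorem 1.** *A closed set $E\subset\mathbb R^n$ is $(K,\omega)$-removable if*
$$\dim_H E<\frac{n}{n+2K}.$$

To compare the two theorems, note that whenever $\lambda\binom mn\ge n+1$,
$$1+K\lambda\tbinom mn\ \ge\ 1+K(n+1)\ =\ n+2K+(n-1)(K-1)\ \ge\ n+2K .$$
For $m>n$ we have $\binom mn\ge n+1$. So Theorem 1 implies Theorem A **whatever the value of $\lambda(n)\ge1$**, including the conjectured value $1$. It also removes the dependence on $m$.

For $m=n$, Theorem A is the Iwaniec–Martin theorem that defines $\lambda(n)$. Theorem 1 reproves that theorem with the explicit, though not optimal, value $\lambda(n)=n+1$.

The proof uses none of the four stages above, and no maximal functions or Lipschitz truncation. Beyond calculus and basic measure theory, it needs three textbook facts about Sobolev functions: smooth approximation, absolute continuity on lines, and Morrey's Dirichlet growth lemma.

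The idea is to cover $E$ by small balls and cut $f$ off on them. Each ball creates an error of fixed size in the energy estimate, however small its radius. We then let the balls grow. Enlarging a ball by a factor $1/t$ multiplies its error by a positive power of $t$. Starting the smaller balls earlier makes the errors summable while the final balls remain small.

Growing and merging balls is a device of Jerrard [J] and Sandier [S] from Ginzburg–Landau theory. The differential inequality for a single ball is the classical argument of Morrey and Reshetnyak for Hölder continuity, used for curves in [OP, Ik2]. Multiplying $f$ by a cutoff to get an inhomogeneous distortion inequality follows [IM2, Ik1]. The new ingredient is Lemma 3.

Throughout, $B(x,r)$ is an open ball and $b_n$ is the volume of the unit ball of $\mathbb R^n$.

## 2. One ball

In Sections 2–4 we put $\kappa=2$. We keep the letter because Section 5 improves its value.

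**Lemma 2.** *If $h\in W^{1,n}(B(x_0,R),\mathbb R^m)$, then for almost every $r\in(0,R)$,*
$$\Big|\int_{B(x_0,r)}J(Dh)\Big|\le\frac{\kappa r}{n}\int_{\partial B(x_0,r)}|Dh|^n. \tag{2}$$
*In particular, $\int_{\mathbb R^n}J(Dh)=0$ if $h\in W^{1,n}(\mathbb R^n,\mathbb R^m)$ has compact support.*

*Proof.* If smooth maps $h_k$ converge to $h$ in $W^{1,n}$, then $J(Dh_k)\to J(Dh)$ in $L^1$. Along a subsequence, $Dh_k\to Dh$ in $L^n(\partial B(x_0,r))$ for almost every $r$. So we may assume that $h$ is smooth. By scaling and subtracting a constant, we may also assume that the ball is the unit ball $B$ and that $h$ has mean zero on $S=\partial B$.

The form $\tau_y=\frac1n\,\omega(y,\cdot,\dots,\cdot)$ satisfies $d\tau=\omega$. Stokes' theorem, (1) and Hölder's inequality give
$$\Big|\int_BJ(Dh)\Big|=\Big|\int_Sh^*\tau\Big|\le\frac1n\int_S|h|\,|Dh|^{n-1}\le\frac1n\|h\|_{L^n(S)}\|Dh\|_{L^n(S)}^{n-1}.$$
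It remains to prove the Poincaré inequality $\|h\|_{L^n(S)}\le2\|Dh\|_{L^n(S)}$.

Let $\sigma$ be the uniform probability measure on $S$. Choose an orthonormal pair $(x,v)$ uniformly at random and put $\gamma(t)=x\cos t+v\sin t$. For each fixed $t$, the point $\gamma(t)$ has law $\sigma$. Choose $\theta\in[0,\pi]$ independently, with density proportional to $\sin^{n-2}\theta$. Then $\gamma(0)$ and $\gamma(\theta)$ are independent, each with law $\sigma$. By Jensen's and Hölder's inequalities,
$$\int_S|h|^nd\sigma\le\mathbb E\,|h(\gamma(\theta))-h(\gamma(0))|^n\le\mathbb E\Big[\theta^{n-1}\!\int_0^\theta|Dh(\gamma(t))|^n dt\Big]=\mathbb E[\theta^n]\int_S|Dh|^nd\sigma .$$
Since $\theta\le\pi$, this already proves (2) with $\pi$ in place of $\kappa$. The remaining calculation only improves the constant, by showing that $\mathbb E[\theta^n]\le2^n$.

For $n=2$ we have $\mathbb E[\theta^2]=\pi^2/3<4$. For $n\ge3$, put
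$$I_k(\mu)=\int_0^\pi e^{\mu(\theta-\pi/2)}\sin^k\theta\,d\theta,\qquad M_k=\frac{I_k(n/2)}{I_k(0)}.$$
Two integrations by parts give $k(k-1)I_{k-2}(\mu)=(k^2+\mu^2)I_k(\mu)$ for $k\ge2$. Hence $M_{k-2}=(1+\frac{n^2}{4k^2})M_k$. Also $M_k\to1$, because $\sin^k\theta$ concentrates at $\pi/2$. Therefore
$$\log M_{n-2}\le\frac{n^2}4\sum_{k=n,\,n+2,\dots}\frac1{k^2-1}=\frac{n^2}{8(n-1)}\le\frac{3n}{16}.$$
Since $\theta/2\le e^{\theta/2-1}$, we conclude that
$$\mathbb E[(\theta/2)^n]\le e^{n(\pi/4-1)}M_{n-2}\le e^{n(\pi/4-13/16)}<1 .$$

This proves (2). The last assertion follows by applying (2) to a large ball. ∎

## 3. Growing balls

**Lemma 3.** *Let $L>0$ and $d=n/(n+\kappa L)$. Let $B_1,\dots,B_N\subset\mathbb R^n$ be closed balls with radii $r_i\in(0,1)$. Let $g_0,\dots,g_N\ge0$ be integrable functions, with $g_i=0$ outside $B_i$ for $i\ge1$. Suppose that $h\in W^{1,n}(\mathbb R^n,\mathbb R^m)$ has compact support and*
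$$|Dh|^n\le L\,J(Dh)+\sum_{i=0}^Ng_i\quad\text{a.e.} \tag{3}$$
*Then there is a finite union $V\supset\bigcup_iB_i$ of closed balls, whose radii add up to $\sum_i r_i^d$, such that*
$$\int_{\mathbb R^n\setminus V}|Dh|^n\le\int g_0+\sum_{i=1}^Nr_i^d\int g_i .$$

*Proof.* Put $a=n/(\kappa L)$, so that $a(1-d)=d$. Put $t_0=1$, and $t_i=r_i^{1-d}\in(0,1)$ for $i\ge1$. These times are chosen so that
$$r_i/t_i=r_i^d=t_i^{\,a}\qquad(i\ge1). \tag{4}$$

Start with no balls at time $t=0$, and apply the following rules up to time $t=1$.

* **Insert.** At time $t_i$, $i\ge1$, add the ball $B_i$.
* **Merge.** Whenever two of the closed balls meet, replace them by one closed ball that contains both and whose radius is the sum of their radii. Repeat until the balls are disjoint. (For centres $z,z'$ and radii $r,r'$, the new centre $(rz+r'z')/(r+r')$ works.)
* **Grow.** Between these events, keep the centres fixed and let each radius grow in proportion to $t$.

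There are $N$ insertions, and each merger lowers the number of balls, so there are finitely many events. Let $\mathcal B(t)$ be the disjoint family at time $t$, and let $V(t)$ be its union. The sets $V(t)$ increase with $t$, and $B_i\subset V(t)$ for $t\ge t_i$.

The sum of the radii divided by $t$ changes only at insertions, where it increases by $r_i/t_i=r_i^d$. So the radii of the balls forming $V:=V(1)$ add up to $\sum_i r_i^d$.

Now consider the energy outside the balls,
$$e(t)=\int_{\mathbb R^n\setminus V(t)}|Dh|^n .$$
This function is bounded and nonincreasing. Between events it is absolutely continuous, and
$$-t\,e'(t)=\sum_{B\in\mathcal B(t)}r(B)\int_{\partial B}|Dh|^n\quad\text{for a.e. }t,$$
where $r(B)$ is the radius of $B$. Since $\int_{\mathbb R^n}J(Dh)=0$ and the balls are disjoint, Lemma 2 gives, for almost every $t$,
$$\int_{\mathbb R^n\setminus V(t)}J(Dh)=-\sum_{B\in\mathcal B(t)}\int_BJ(Dh)\le-\frac\kappa n\,t\,e'(t).$$

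For $t<1$, integrate (3) over $\mathbb R^n\setminus V(t)$. The functions $g_i$ with $t_i\le t$ vanish there, so
$$e(t)\le-\frac ta\,e'(t)+\sum_{i:\,t_i>t}\int g_i .$$
Equivalently,
$$\big(t^ae(t)\big)'\le a\,t^{a-1}\sum_{i:\,t_i>t}\int g_i\quad\text{for a.e. }t\in(0,1).$$
The function $t^ae(t)$ vanishes at $0$ and can only jump downwards. Integrating over $(0,1)$ yields
$$e(1)\le\sum_{i=0}^Nt_i^{\,a}\int g_i .$$
By (4), this is the claim. ∎

## 4. Proof of Theorem 1

Assume $\dim_HE<n/(n+\kappa K)$, and let $f$ be a bounded $K$-quasiregular $\omega$-curve on $U\setminus E$. After multiplying $f$ by a positive constant, we have $|f|\le1$. Fix $L>K$ so close to $K$ that
$$d:=\frac n{n+\kappa L}>\dim_HE .$$
Then $\mathcal H^d(E)=0$ and $d<1$.

**Step 1: a matrix inequality.** There is $C=C(n,K,L)$ such that, for all $m\times n$ matrices $A$ and $R$,
$$|A|^n\le KJ(A)\quad\Longrightarrow\quad|A+R|^n\le L\,J(A+R)+C|R|^n. \tag{5}$$
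Indeed, multilinearity and (1) give $|J(A+R)-J(A)|\le(|A|+|R|)^n-|A|^n$. Hence
$$|A+R|^n-L\,J(A+R)\le(L+1)(|A|+|R|)^n-(L+L/K)|A|^n .$$
Since $L/K>1$, there is $\delta=\delta(n,K,L)>0$ such that the right side is nonpositive when $|R|\le\delta|A|$. Otherwise it is at most $(L+1)(1+1/\delta)^n|R|^n$.

**Step 2: the energy is locally finite.** Fix an open set $W\Subset U$ and $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ on $W$. Let $0<\varepsilon<1$. Cover the compact set $E\cap\operatorname{spt}\psi$ by finitely many balls $B(x_i,r_i/2)$, $1\le i\le N$, with $\sum_i r_i^d<\varepsilon$. Put
$$B_i=\overline{B(x_i,r_i)},\qquad\phi_i(x)=\Big(\frac{2|x-x_i|}{r_i}-1\Big)^+,\qquad\phi=\min\{\psi,\phi_1,\dots,\phi_N\}.$$
The function $\phi$ is nonnegative, Lipschitz and compactly supported in $U\setminus E$. Outside $B_i$ we have $\phi_i>1\ge\psi$. So $\phi=\psi$ outside $\bigcup_iB_i$, and
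$$|\nabla\phi|^n\le|\nabla\psi|^n+\sum_{i=1}^N(2/r_i)^n\mathbf 1_{B_i}\quad\text{a.e.}$$

The map $h=\phi f$, extended by zero, lies in $W^{1,n}(\mathbb R^n,\mathbb R^m)$ and has compact support. Apply (5) with $A=\phi\,Df$ and $R=f\otimes\nabla\phi$. This shows that $h$ satisfies (3) with
$$g_0=C|\nabla\psi|^n,\qquad g_i=C(2/r_i)^n\mathbf 1_{B_i}\quad(i\ge1).$$
Note that $\int g_i=C2^nb_n$ for every $i\ge1$.

Lemma 3 gives a closed set $V_\varepsilon\supset\bigcup_iB_i$ of measure at most $b_n\varepsilon^n$. Since $h=f$ on the open set $W\setminus V_\varepsilon$, the lemma yields
$$\int_{W\setminus V_\varepsilon}|Df|^n\le C\int|\nabla\psi|^n+C2^nb_n\,\varepsilon .$$
Take $\varepsilon=2^{-k}$. Almost every point lies in only finitely many of the sets $V_{2^{-k}}$, so Fatou's lemma gives
$$\int_{W\setminus E}|Df|^n\le C\int|\nabla\psi|^n<\infty. \tag{6}$$

**Step 3: the extension.** Since $d<1\le n-1$, we have $\mathcal H^{n-1}(E)=0$. So almost every line parallel to a coordinate axis misses $E$, and $f$ is locally absolutely continuous in $U$ on almost every such line. Together with (6) and $|f|\le1$, this gives $f\in W^{1,n}_{\rm loc}(U,\mathbb R^m)$. As $E$ is a null set, $|Df|^n\le KJ(Df)$ almost everywhere in $U$.

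It remains to prove continuity. Let $B(x,\rho)\Subset U$, and put $I(r)=\int_{B(x,r)}|Df|^n$ and $\alpha=1/(\kappa K)$. Lemma 2 gives
$$I(r)\le K\int_{B(x,r)}J(Df)\le\frac{r\,I'(r)}{n\alpha}\quad\text{for a.e. }r<\rho.$$
Thus $r^{-n\alpha}I(r)$ is nondecreasing, and $I(r)\le(r/\rho)^{n\alpha}I(\rho)$.

Morrey's lemma [M, Theorem 3.5.2] states that a $W^{1,n}_{\rm loc}$ map has a locally Hölder continuous representative if $\int_{B(x,r)}|Df|^n=O(r^{n\alpha})$ for some $\alpha>0$, locally uniformly in $x$. This representative agrees with $f$ on the open set $U\setminus E$, where both are continuous. It is the required $K$-quasiregular $\omega$-curve on $U$. ∎

## 5. A sharper constant

This section is not needed for Theorem 1 or Theorem A. It records what the same argument gives if one quotes the optimal isoperimetric inequality, which Ikonen [Ik2] used to find the sharp Hölder exponent of quasiregular curves.

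Almgren's theorem [Al, Theorem 10] states that every compactly supported integral $(n-1)$-cycle $T$ in $\mathbb R^m$ bounds a compactly supported integral $n$-current $Q$ whose mass satisfies
$$\mathbf M(Q)\le b_n\Big(\frac{\mathbf M(T)}{n\,b_n}\Big)^{n/(n-1)}.$$

**Theorem 4.** *A closed set $E\subset\mathbb R^n$ is $(K,\omega)$-removable if $\dim_HE<n/(n+K)$.*

*Proof.* Sections 3 and 4 apply unchanged with any $\kappa\ge1$ for which Lemma 2 holds. So it suffices to prove (2) with $\kappa=1$ for a smooth map $h$ on the closed unit ball.

Use the notation of the proof of Lemma 2, and let $T$ be the pushforward of the oriented sphere $S$ under $h$. Then $\mathbf M(T)\le nb_n\int_S|Dh|^{n-1}d\sigma$. With $Q$ as above, $\int_BJ(Dh)=T(\tau)=Q(\omega)$. Since $\omega$ has comass one,
$$\Big|\int_BJ(Dh)\Big|\le\mathbf M(Q)\le b_n\Big(\int_S|Dh|^{n-1}d\sigma\Big)^{n/(n-1)}\le b_n\int_S|Dh|^nd\sigma=\frac1n\int_S|Dh|^n .$$
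This is (2) with $\kappa=1$. ∎

Theorem 4 does not reach the threshold $n/(K+1)$ conjectured for mappings. For each fixed $n$, however, the ratio of the two thresholds tends to $1$ as $K\to\infty$.
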